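\documentclass{amsart}
\usepackage{amssymb, mathtools, enumerate}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\A}{A}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\F}{F}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\fut{\langle}{\rangle}
\newcommand{\compo}{\mathbin{;}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\algebra}[1]{\mathfrak{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[A Dichotomy for the Finite Representation Property]{A Dichotomy for the Finite Representation Property of Algebras of Partial Functions}
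\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McLean and Mikul\'as proved the finite representation property, with a double-exponential bound, for partial functions under composition, intersection, domain, range and any of seven further operations. We replace their list of operations by a criterion. Expand the first four operations by finitely many others that are definable without quantifier alternation, respect disjoint unions, and send points only to points reachable from them. We prove that the expansion has the finite representation property if and only if its operations are unaffected by gluing two copies of the base along a closed subset. This condition is decidable. Its sufficiency holds for all signatures containing composition, also in the presence of maximum iterate and opposite, and gives algebras of size $n$ bases of size $2^{n^{O(1)}}$. No fixed power of $n$ in the exponent serves for all the signatures. With one quantifier alternation, the finite representation property becomes undecidable.
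\end{abstract}

\maketitle

\section{Introduction}

A finite algebra may be isomorphic to an algebra of partial functions on an infinite set without being isomorphic to one on a finite set. A signature for which this never happens is said to have the finite representation property.

Hirsch, Jackson and Mikul\'as proved the property for many signatures, leaving open those with composition, intersection, domain and range \cite{hirsch}. McLean and Mikul\'as then proved it for every signature that contains these four operations and is drawn from a list of eleven \cite{MM}. Their base, for an algebra with $n$ elements, has size $n^{n^{O(\sqrt n)}}$. They also found an operation that destroys the property when added to the four: the one that selects the points having exactly one preimage. This raises the question of what separates the harmless operations from the harmful ones.

In this paper we answer that question for a large class of operations. Call an operation \emph{stable} if its values do not change when a second copy of the base is glued to the first along a subset closed under the arguments. Theorem~\ref{main} gives the finite representation property, with bases of size $2^{n^{O(1)}}$, for composition together with any of the eleven operations and any finite set of stable operations definable without quantifier alternation. Terms in these stable operations may be used as well. Intersection, domain and range need not be present.

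Theorem~\ref{dichotomy} supplies the converse. Consider alternation-free operations that respect disjoint unions and send points only to points reachable from them. Adding finitely many of these to composition, intersection, domain and range preserves the finite representation property \emph{exactly} when they are all stable, and this can be decided from their definitions. The converse does not extend to signatures containing opposite.

We then show that the results are sharp. For every $c$, one of our signatures requires bases of size $2^{n^c}$. For operations defined with one quantifier alternation there is no decidable criterion, and for arbitrary first-order operations stability is not sufficient.

Our finite bases are quotients of tree-like structures, in which points are identified when they have the same coloured history to a bounded depth. This idea comes from database theory and guarded logics: see Rosati \cite{rosati}, B\'ar\'any, Gottlob and Otto \cite{BGO}, and especially Gogacz and Marcinkowski \cite{GM}. We need a version that keeps functions functional, and we prove it in full. The counting argument in Lemma~\ref{counting} adapts the counterexample in \cite{MM}.

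\section{Operations on Partial Functions}

In this section we say what we mean by an operation, introduce the properties of operations that appear in our theorems, and locate the familiar operations among them. Partial functions act on the right, so $x(f \compo g) = (xf)g$.

\begin{definition}
A \defn{system} is a set equipped with a finite indexed family of partial functions on it. A subset is \defn{closed} if it contains $xf$ whenever it contains $x$ and $f$ is one of the functions defined at $x$. Closed subsets are themselves systems. The \defn{future} $\fut{x}$ of a point $x$ is the least closed set containing it.

An $r$-ary \defn{operation} $O$ assigns to each system $X = (X; f_1, \dots, f_r)$ a partial function $O^X = O(f_1, \dots, f_r)$ on $X$, compatibly with isomorphisms. A \defn{signature} is a set of operations.
\end{definition}

\begin{definition}
A \defn{$\sigma$-algebra of partial functions} with \defn{base} $X$ is a nonempty set of partial functions on $X$, closed under the signature $\sigma$, whose domains and ranges cover $X$. A \defn{representation} is an isomorphism onto such an algebra. The signature has the \defn{finite representation property} if each finite algebra with a representation has one with a finite base.
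\end{definition}

A one-element algebra can always be represented on the empty base.

The eleven operations of \cite{MM}, which we call \defn{standard}, are the following. There are composition $\compo$, intersection $\wedge$, the empty function $0$ and the identity $1'$. The functions $\D(f)$, $\R(f)$, $\A(f)$ and $\F(f)$ are the identity restricted to, respectively, the domain of $f$, its range, the complement of its domain, and its fixed points. The preferential union $f \sqcup g$ is $f \cup (\A(f) \compo g)$, and the maximum iterate $f^\uparrow$ is $\bigcup_{i \geq 0} (f^i \compo \A(f))$. The opposite $f^{-1}$ sends each point with exactly one $f$-preimage to that preimage and is undefined elsewhere. The harmful operation found in \cite{MM} is $\U(f) = \D(f^{-1})$.

\begin{definition}
An operation $O$ is
\begin{itemize}
\item \defn{internal} if $xO^X \in \fut{x}$ whenever $xO^X$ is defined,
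\item \defn{forward} if $O^X$ and $O^Y$ agree at every point of $Y$ whenever $Y$ is closed in $X$ (agreement includes being undefined together),
\item \defn{additive} if they agree in this way whenever both $Y$ and $X \setminus Y$ are closed,
\item \defn{first-order} if the relation $xO^X = y$ is defined, in all systems, by one first-order formula using equality and binary relation symbols for the arguments,
\item \defn{alternation-free} if that formula can be taken to be a Boolean combination of existential formulas.
\end{itemize}
\end{definition}

\begin{definition}
Let $B$ be closed in $X$. The \defn{double} $X_B$ consists of two copies of $X$ with their copies of $B$ identified. We regard $X$ as the first copy, a closed subset of $X_B$. The \defn{swap} is the automorphism exchanging the copies, and the \defn{fold} $X_B \to X$ sends both copies of a point to the first. An operation $O$ is \defn{stable} if $O^{X_B}$ and $O^X$ agree at every point of $X$, for all $X$ and $B$.
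\end{definition}

Forward operations are additive and stable. Stable operations are internal, since when $B = \fut{x}$ the swap fixes $x$ and so must fix $xO^{X_B}$.

All the standard operations other than range and opposite are forward. Any operation with a positive existential definition, such as range, is stable, because the inclusion $X \to X_B$ and the fold are homomorphisms. The operation $\U$ is additive, internal and alternation-free. It is not stable, as we see by doubling a single arrow over its target.

\begin{definition}
An operation is \defn{admissible} if it is given by a term in forward operations and stable alternation-free operations.
\end{definition}

For example, take any formula with one free variable in the unary negation fragment of ten Cate and Segoufin \cite{UN}. Such formulas are built from atoms using conjunction, disjunction, existential quantification, and negation of formulas with at most one free variable. Restricting the identity to the set defined by the formula is an admissible operation, by induction, with $\A$ supplying the negations. The finite model property of this fragment does not itself give finite representations, since the fragment cannot say that a relation is a function.

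We take the term `forward' from Bogaerts, ten Cate, McLean and Van den Bussche \cite{BCMV}. They consider, for each $m$, the identity restricted to the points on a closed walk of length $m$ in the directed graph with edges $(zf, zg)$. They show that no finite set of operations definable in guarded second-order logic generates all of these. As each is positive existential, the admissible operations go well beyond terms in the standard ones.

\section{Patterns and Doubling}\label{section:patterns}

In this section we determine what a stable alternation-free operation can detect. The answer is used in both directions of the dichotomy.

A \defn{morphism} between systems with the same index set is a map $\mu$ that restricts, for every $x$, to an isomorphism $\fut{x} \to \fut{\mu(x)}$. Folds are morphisms. The injective morphisms are the isomorphisms onto closed subsets.

Fix an internal alternation-free operation $O$. Choose $k \geq 2$ so that $O$ is defined by a Boolean combination of formulas $\exists u_2 \dots \exists u_{k-1}\, \delta(u_0, \dots, u_{k-1})$ with $\delta$ quantifier-free.

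\begin{definition}
The \defn{pattern} of a tuple $(x_i)$ records which of the statements
\[x_i = x_j, \qquad x_i f_l = x_j, \qquad x_j \in \fut{x_i}\]
hold. If $p$ is the pattern of some $k$-tuple, let $I_p(i)$ be the set of $j$ for which $p$ asserts $x_j \in \fut{x_i}$. A $k$-tuple \defn{matches} $p$ if, for each $i$, its subtuple indexed by $I_p(i)$ has the pattern that $p$ prescribes for those indices.

For points $x$ and $y \in \fut{x}$ of $X$, let $E_X(x, y)$ be the set of patterns of $k$-tuples beginning with $x, y$. Let $P_X(x, y)$ be the set of patterns $p$ with $1 \in I_p(0)$ that are matched by such tuples.
\end{definition}

There are finitely many patterns of $k$-tuples, and $E_X(x, y) \subseteq P_X(x, y)$. The definition of $O$ gives a function $\val$ from sets of patterns to truth values such that $\val(E_X(x, y))$ is the truth value of $xO^X = y$.

A morphism $\mu \colon X \to Y$ gives $P_X(x, y) \subseteq P_Y(\mu(x), \mu(y))$, and an injective morphism gives the same inclusion for $E$. In particular, doubling leaves $P$ unchanged and can only enlarge $E$.

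\begin{lemma}\label{saturation}
Let $y \in \fut{x}$ in $X$. Some finite sequence of doublings turns $X$ into a system $X'$ with $E_{X'}(x, y) = P_X(x, y)$.
\end{lemma}

\begin{proof}
We can treat the patterns $p \in P_X(x, y)$ one at a time. Let $(x_i)$ begin with $x, y$ and match $p$. Call $(i, j)$ a \emph{defect} if $x_j \in \fut{x_i}$ but $j \notin I_p(i)$. If there are no defects then the tuple has pattern $p$. Indeed, the statements about $(i, j)$ are correct by matching when $j \in I_p(i)$, and otherwise they are all false, both in $p$ and of the tuple.

Suppose $(i, j)$ is a defect. Double over the closed set $B = \{z \mid x_j \notin \fut{z}\}$. Move $x_l$ to the second copy if $j \in I_p(l)$, and leave it in the first otherwise.

We check that the new tuple matches $p$. If $j \notin I_p(l)$ then, by transitivity, no entry indexed by $I_p(l)$ is moved. If $j \in I_p(l)$, consider an index $l' \in I_p(l)$ whose entry is not moved. Then $j \notin I_p(l')$, and matching on $I_p(l)$ gives $x_{l'} \in B$. So the whole subtuple indexed by $I_p(l)$ is replaced by its image under the swap. In both cases the subtuple keeps its pattern.

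Folding shows that no defect has been created. The defect $(i, j)$ has gone, since $x_i$ remains in the first copy and $x_j$ has left it. As $1 \in I_p(0)$, the new tuple begins either with $x, y$ or with their images under the swap; in the latter case we apply the swap to the whole tuple. Repeating this removes all the defects.
\end{proof}

Call a pair $(x, y)$ with $y \in \fut{x}$ \defn{exceptional} in $X$ if
\[\val(E_X(x, y)) \neq \val(P_X(x, y)).\]

\begin{proposition}\label{exceptional}
If $O$ is stable, no system has an exceptional pair. If $O$ is not stable, some finite system has one. Which case holds can be decided from the formula defining $O$.
\end{proposition}

\begin{proof}
The first statement follows from Lemma~\ref{saturation}. Suppose $O$ is not stable. Since it is internal, its defining formula has different truth values in some $X$ and $X_B$ at some $x, y \in X$. For each of the existential formulas making up the definition, choose witnesses at $(x, y)$ in $X$ if there are any, and likewise in $X_B$. Let $Q$ consist of $x$, $y$, the witnesses in $X$ and the folds of the witnesses in $X_B$. Intersect each function with $Q \times Q$.

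As relational structures, $Q$ and $Q_{B \cap Q}$ are induced substructures of $X$ and $X_B$ containing the chosen witnesses. So the defining formula has different truth values at $(x, y)$ in these two finite systems. It holds in one of them, so $y \in \fut{x}$ in both. The two systems give the pair the same set $P$, so the pair is exceptional in one of them.

The size of $Q$ is bounded computably in terms of the formula. Stability can therefore be decided by inspecting the systems of at most that size and their doubles.
\end{proof}

\section{The Finite Representation Property}

In this section we show that a system with futures of bounded size can be imitated by a small finite system. We then apply this to representations.

\begin{definition}
A \defn{forward relation} selects, in each system of a given type, certain tuples $(x_0, \dots, x_l)$ with all entries in $\fut{x_0}$, in a way that depends only on the isomorphism type of $(\fut{x_0}, x_0, \dots, x_l)$. A \defn{$k$-query} $\varphi(u)$ is a conjunction of at most $k$ forward relations, in which all variables except $u$ are existentially quantified, and which has at most $k$ variables including $u$.
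\end{definition}

Morphisms preserve the truth of queries. For each function $f$ of a system, the statement
\[\varphi_f(u) \colon \quad u \text{ has an $f$-preimage outside } \fut{u}\]
is a $2$-query, because `$vf = u$ and $v \notin \fut{u}$' is a forward relation of $(v, u)$.

\begin{proposition}\label{approximation}
For each $k$ there is a $c$ with the following property. Let $M$ be a system with $s$ functions whose futures have at most $w$ points, and let $\Phi$ be a finite set of $k$-queries. Then there are systems $T$ and $N$, with
\[\abs{N} \leq 2^{(s + w + \abs{\Phi} + 2)^c},\]
and surjective morphisms $\rho \colon T \to M$ and $\nu \colon T \to N$ such that
\begin{enumerate}[(i)]
\item for $\varphi \in \Phi$ and $x \in T$, we have $M \models \varphi(\rho(x))$ if and only if $N \models \varphi(\nu(x))$,
\item for each function $f$, every point of $N$ satisfying $\varphi_f$ has at least two $f$-preimages.
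\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $M$ is nonempty, that $k \geq 2$, and that $\Phi$ contains every $\varphi_f$. Put $W = kw$.

\emph{The system $T$.} We build $T$ and $\rho$ in stages, as a union of closed subsets called \emph{blocks}. Each block is mapped by $\rho$ isomorphically onto a closed subset of $M$ with at most $W$ points. At stage $0$ take disjoint copies of the futures of all points of $M$, and give these blocks the number $0$.

At stage $i + 1$, consider each point $x$ created at stage $i$ and each $\varphi \in \Phi$ true of $\rho(x)$. Choose witnesses for $\varphi$, and let $C \subseteq M$ be the union of their futures and $\fut{\rho(x)}$. Attach two copies of $C$ as blocks, numbered $1$ and $2$. In each copy, identify $\fut{\rho(x)}$ with $\fut{x}$ by means of $\rho$, and let all other points be new. This does not alter the functions at old points. The resulting $\rho$ is a surjective morphism, and
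\begin{equation}\label{unravel}
T \models \varphi(x) \iff M \models \varphi(\rho(x)) \qquad (\varphi \in \Phi).
\end{equation}

Let $\beta(x)$ be the block in which $x$ was created. Say that $y$ is \emph{older} than $x$ if it was created at a strictly earlier stage. We claim that
\begin{equation}\label{youngest}
\text{if $x$ and $y$ share a block and $x$ is not older than $y$, then $y \in \beta(x)$.}
\end{equation}
Take a block of least stage containing both points. If $x$ was not created in it, then neither was $y$. Both then lie in the set $\fut{z}$ along which the block was attached, and so in the earlier block $\beta(z)$, a contradiction.

\emph{Labels.} List $\beta(x)$ as $x[1], \dots, x[W]$, allowing repetitions, with $x[1] = x$. Call a passage from $x$ to some $x[j]$ a \emph{step}. Join two distinct points if one can be reached from the other in at most $k$ steps. Finite subgraphs of this graph have average degree at most $2W^k$. By greedy colouring and compactness, it has a proper colouring with $2W^k + 1$ colours, which we fix. By \eqref{youngest}, distinct points of a block have distinct colours.

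The \emph{constraints} of $\varphi(u) \in \Phi$ are its conjuncts together with the formula $\neg\varphi(u)$. A \emph{derived formula} is a conjunction of some constraints of a single $\varphi$, with some of its free variables then existentially quantified. There are at most $2^{2k+1}\abs{\Phi}$ of these. The \emph{label} of $x$ records
\begin{itemize}
\item the colour of $x$ and the number of $\beta(x)$,
\item which equations $x[i] = x[j]$ and $x[i]f = x[j]$ hold,
\item the indices $j$ for which $x[j]$ is older than $x$,
\item for each derived formula, the tuples of indices $(j_1, j_2, \dots)$ for which $(x[j_1], x[j_2], \dots)$ satisfies it in $T$.
\end{itemize}
For fixed $k$, the number $\Lambda$ of possible labels has logarithm bounded by a polynomial in $s$, $w$ and $\abs{\Phi}$.

\emph{The system $N$.} Write $x \equiv_0 y$ if the labels of $x$ and $y$ agree. Write $x \equiv_{l+1} y$ if $x \equiv_0 y$ and $x[j] \equiv_l y[j]$ for all $j$. Each of these equivalences refines the previous one, and $\equiv_l$ has at most $\Lambda^{1 + W + \dots + W^l}$ classes.

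Put $x \sim y$ if, for every word $a$ in the functions (including the empty word), $xa$ and $ya$ are either both undefined or both defined and $\equiv_{2k}$-equivalent. The functions are well defined on $N = T/{\sim}$. The quotient map $\nu$ takes $\fut{x}$ onto $\fut{\nu(x)}$, and does so injectively because the points of $\fut{x} \subseteq \beta(x)$ have distinct colours. So $\nu$ is a morphism. The label of $x$ determines whether $xa$ is defined and, if so, an index $j$ with $xa = x[j]$. Hence $\equiv_{2k+1}$ refines $\sim$, which gives the bound on $\abs{N}$.

\emph{Proof of (i).} In view of \eqref{unravel}, and since $\nu$ preserves queries, we need only rule out that $N \models \varphi(\nu(x))$ while $T \models \neg\varphi(x)$. Suppose this happens.

Say that an assignment $g$ of points of $T$ to variables \emph{$l$-satisfies} a formula $\psi$ if there is an assignment $g_\psi$ to the free variables of $\psi$ that satisfies $\psi$ in $T$, takes its values in a single block, and has $g_\psi(v) \equiv_l g(v)$ for each such variable $v$.

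Choose $g$ so that $g(u) = x$ and its image under $\nu$ satisfies the conjuncts of $\varphi$. Then $g$ $2k$-satisfies every constraint of $\varphi$. This is clear for $\neg\varphi(u)$. For a conjunct with first variable $v$, lift the tuple satisfying it in $N$ through the isomorphism $\fut{g(v)} \to \fut{\nu(g(v))}$.

We now eliminate the variables one at a time. Suppose that $l \geq k$ and that $g$ $l$-satisfies a family of derived formulas of $\varphi$, not all of them sentences. Draw an arrow $v \to v'$ between free variables if $g_\psi(v')$ is older than $g_\psi(v)$ for some $\psi$ in the family. By \eqref{youngest}, we then have $g_\psi(v') = g_\psi(v)[j]$ for some $j$. So from any $t \equiv_i g(v)$, with $1 \leq i \leq l$, one step leads to an older point $t[j] \equiv_{i-1} g(v')$. Following a cycle of at most $k$ arrows would lead from $g(v)$, in at most $k$ steps, to an older point of the same colour. This is impossible, so some free variable $v$ has no incoming arrow.

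Let $t = g(v)$, and consider each $\psi$ in the family in which $v$ is free. By \eqref{youngest}, every value $g_\psi(v')$ has the form $g_\psi(v)[j]$. Replace it by $t[j]$. As $t \equiv_l g_\psi(v)$, the new assignment still satisfies $\psi$, and $t[j] \equiv_{l-1} g(v')$. In particular, the new value of $v'$ is the unique point of $\beta(t)$ with the colour of $g(v')$, so it does not depend on $\psi$. The new assignments therefore combine into one, with values in $\beta(t)$. Replace all these formulas $\psi$ by the single formula $\exists v \bigwedge \psi$. We have shown that $g$ $(l-1)$-satisfies the resulting family.

Start with the constraints of $\varphi$ and $l = 2k$, and repeat this procedure. At every point, each eliminated variable belongs to the constraints of only one member of the family. So quantifiers can be moved to the front, and the members remain derived formulas, up to logical equivalence. After at most $k$ rounds they are sentences, all true in $T$. This means that the constraints of $\varphi$ can be satisfied simultaneously in $T$. That is absurd, since the conjuncts imply $\varphi(u)$.

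\emph{Proof of (ii).} If $\nu(x)$ satisfies $\varphi_f$, then so does $\rho(x)$, by (i). Each of the two blocks attached at $x$ for $\varphi_f$ creates an $f$-preimage of $x$. These preimages have different labels, because the blocks have different numbers, so they remain distinct in $N$.
\end{proof}

We can now prove the positive half of our results. It covers, in particular, every set of standard operations that contains composition.

\begin{theorem}\label{main}
Let $\sigma$ contain composition and consist of any number of forward operations, finitely many other admissible operations, and possibly opposite. Then $\sigma$ has the finite representation property. Moreover, there is a constant $c$ such that every representable $\sigma$-algebra with $n \geq 2$ elements has a representation on at most $2^{n^c}$ points.
\end{theorem}

\begin{proof}
Fix terms for the admissible operations of $\sigma$ that are not forward. Let $\mathcal O$ be the finite set of stable alternation-free operations used in them. Let $\algebra{A}$ be an $n$-element $\sigma$-algebra of partial functions. Let $G$ consist of the elements of $\algebra{A}$ and the values of all subterms of the fixed terms at tuples from $\algebra{A}$, so that $\abs{G} = n^{O(1)}$. Let $M$ be the base of $\algebra{A}$ equipped with the functions in $G$.

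Since $\sigma$ contains composition, the set $\{x\} \cup \{xa \mid a \in \algebra{A}\}$ is closed under the elements of $\algebra{A}$. Since the operations used in the terms are internal, it is closed under all of $G$. So it is the future of $x$ in $M$, and it has at most $n + 1$ points.

Let $\Phi$ contain the queries $\varphi_a$ for $a \in \algebra{A}$. Further, take any $O \in \mathcal O$, any tuple $\bar f$ of arguments for $O$ from $G$, any pattern $p$ for $O$ with $1 \in I_p(0)$, and any $a$ that is an element of $\algebra{A}$ or the empty word. Include in $\Phi$ the statement
\[\text{some tuple beginning with $u, ua$ matches $p$ with respect to $\bar f$.}\]
This is a query. Its conjuncts are the equation specifying the second entry and, for each $i$, the condition on the subtuple indexed by $I_p(i)$. Thus $\Phi$ consists of $n^{O(1)}$ many $k$-queries, with $k$ depending only on $\sigma$. Proposition~\ref{approximation} gives a system $N$ of the required size. Write $g^N$ for its function indexed by $g \in G$. We show that $a \mapsto a^N$ is a representation of $\algebra{A}$.

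For $x \in T$, the morphisms $\rho$ and $\nu$ give an isomorphism $\iota \colon \fut{\rho(x)} \to \fut{\nu(x)}$ taking $\rho(x)$ to $\nu(x)$. Suppose $g = O(\bar f)$, where $g$ and the entries of $\bar f$ belong to $G$. If $O$ is forward, $\iota$ shows that $g^N$ and $O(\bar f^N)$ agree at $\nu(x)$. If $O \in \mathcal O$, then by the choice of $\Phi$ we have, with respect to $\bar f$,
\[P_M(\rho(x), y) = P_N(\nu(x), \iota(y))\]
for every $y$ in the $\bar f$-future of $\rho(x)$. As $O$ is internal and has no exceptional pairs, $g^N$ and $O(\bar f^N)$ again agree at $\nu(x)$. By induction on terms, all operations of $\sigma$ other than opposite are represented correctly.

Suppose opposite is in $\sigma$ and $b = a^{-1}$. In $M$, we have $zab = z$ whenever $zab$ is defined, and $zba = z$ whenever $zb$ is defined. These are statements about futures, so they hold in $N$. Hence, wherever $b^N$ is defined, its value is the unique $a^N$-preimage. Conversely, suppose $\nu(x)$ has exactly one $a^N$-preimage. By Proposition~\ref{approximation}, $\varphi_a$ fails at $\nu(x)$, and therefore at $\rho(x)$. So all preimages of these two points lie in their respective futures, and $\iota$ shows that $\rho(x)$ has exactly one $a$-preimage. Thus $b$ is defined at $\rho(x)$, and $b^N$ at $\nu(x)$.

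Distinct elements of $\algebra{A}$ differ at some $\rho(x)$, so their images differ at $\nu(x)$. Finally, each $\rho(x)$ is in the domain or range of some $a \in \algebra{A}$. Either $\iota$ or $\varphi_a$ transfers this to $\nu(x)$, so $N$ is the base.
\end{proof}

\section{Failure of the Finite Representation Property}

In this section we prove that stability is necessary. We first construct an algebra containing an injective function that cannot remain injective on a finite base. We then show that any unstable operation of the kind under consideration can detect the difference.

Let $K$ be a finite set, let $B \subseteq K$, and fix $b \in B$ and $c \in K \setminus B$. Call a partial function on $K$ \defn{$B$-preserving} if it sends no point of $B$ outside $B$. Write $[q, q']$ for the function $\{(q, q')\}$. It is $B$-preserving unless $q \in B$ and $q' \notin B$.

Let $V$ be the vertex set of the infinite tree in which every vertex $v$ has one parent $v^+$ and two children, and let $v^\circ$ be the sibling of $v$. For a partial function $g$ on $K$, define $\hat g$ on $V \times K$ by $(v, q) \mapsto (v, qg)$. The map $g \mapsto \hat g$ preserves every additive operation.

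\begin{lemma}\label{counting}
Let $\sigma \supseteq \{\compo, \wedge, \D, \R\}$ consist of additive internal operations. There is a finite $\sigma$-algebra $\algebra{F}$ of partial functions on $V \times K$ that contains $\hat g$ for every $B$-preserving $g$ and has the following property. If $\algebra{F}$ is representable on a finite base, then it has a representation $\theta$ on a finite base such that $\theta(\emptyset) = \emptyset$ and $\theta(\widehat{[c, b]})$ is not injective.
\end{lemma}

\begin{proof}
Put
\[H(v, q) = \begin{cases}
\{v\} \times B & \text{if } q \in B,\\
(\{v, v^\circ\} \times K) \cup (\{v^+\} \times B) & \text{otherwise.}
\end{cases}\]
Then $z \in H(z)$, and $z' \in H(z)$ implies $H(z') \subseteq H(z)$. The group of automorphisms of the parent map acts transitively on $V$; let it act on the first coordinate of $V \times K$. Let $\algebra{F}$ consist of the partial functions $a$ that are invariant under this group and satisfy $za \in H(z)$ wherever defined. Such a function is determined by its restriction to one set $\{v\} \times K$, so $\algebra{F}$ is finite. It is closed under every internal operation and contains the required functions $\hat g$.

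Let $\theta$ be a representation on a finite base. As $\D(\emptyset) = \emptyset$, the function $\theta(\emptyset)$ is the identity on some set $Z$. As $\emptyset \compo a = \emptyset = a \compo \emptyset$, every $\theta(a)$ fixes $Z$ pointwise and sends no other point into $Z$. By additivity, deleting $Z$ leaves a representation. So we may assume $\theta(\emptyset) = \emptyset$.

Let $e_q = \widehat{[q, q]}$, and let $Y_q$ be the nonempty set on which $\theta(e_q)$ is the identity. The algebra contains the functions $h \colon (v, c) \mapsto (v^\circ, c)$ and $t \colon (v, c) \mapsto (v^+, b)$, which satisfy
\[\D(h) = \D(t) = e_c, \qquad \R(t) = e_b, \qquad h \wedge e_c = \emptyset, \qquad h \compo t = t.\]
So $\theta(t)$ maps $Y_c$ onto $Y_b$ and is not injective, whence $\abs{Y_c} > \abs{Y_b}$. But $\theta(\widehat{[c, b]})$ also maps all of $Y_c$ into $Y_b$.
\end{proof}

A representation need not preserve unions, so its base can have points outside all the sets $Y_q$, and these points may affect the value of an operation. The two maximality conditions in the next proof deal with this.

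\begin{theorem}\label{dichotomy}
Let $\sigma \supseteq \{\compo, \wedge, \D, \R\}$ consist of forward operations and finitely many operations that are additive, internal and alternation-free. The following are equivalent.
\begin{enumerate}[(i)]
\item The signature $\sigma$ has the finite representation property.
\item Every operation in $\sigma$ is stable.
\item Every representable $\sigma$-algebra of finite size $n$ has a representation on $2^{n^{O(1)}}$ points.
\end{enumerate}
Whether these hold is decidable from the definitions of the finitely many alternation-free operations.
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (ii) implies (iii), which clearly implies (i). Proposition~\ref{exceptional} decides (ii). So suppose that (i) holds and that $O \in \sigma$ is not stable. We use the notation of Section~\ref{section:patterns} for $O$.

\emph{Choice of a system.} Among exceptional pairs in finite systems, choose $(x, y)$ in $Q$ with $P = P_Q(x, y)$ maximal under inclusion and, for this $P$, with $E = E_Q(x, y)$ maximal. By Lemma~\ref{saturation}, some finite sequence of doublings makes the pair unexceptional. Replace $Q$ by the system just before this first happens. This changes neither $P$ nor, by maximality, $E$. We now have a double $K = Q_B$ for which $E' = E_K(x, y)$ satisfies
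\begin{equation}\label{jump}
\val(E) \neq \val(P) = \val(E'), \qquad E \subsetneq E'.
\end{equation}
Clearly $B \neq Q$, and $B \neq \emptyset$ by additivity. Choose $b \in B$ and $c \in K \setminus B$, and take $\theta$ as in Lemma~\ref{counting}, with finite base $Y$.

For $B$-preserving $g$, write $g^* = \theta(\hat g)$. The $B$-preserving functions are closed under $\sigma$, and $g \mapsto g^*$ preserves $\sigma$ and the empty function. It also sends the identity of $K$ to the identity of $Y$, since the image is a restriction of the identity and is neutral for composition in $\theta(\algebra{F})$.

\emph{A retraction.} Let $f_1, \dots, f_r$ be the functions of $K$, let $\pi \colon K \to Q$ be the fold, and let $e$ be the identity on $Q$. All are $B$-preserving. Regard $Y$ as a system with functions $f_i^*$, and let $Y'$ be the domain of $e^*$. It is closed, since $e \compo f_i \compo e = e \compo f_i$. The function $\pi^*$ is total, has range $Y'$ and fixes $Y'$ pointwise. For all words $a, a'$ in the $f_i$, including the empty word, we have
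\[\pi \compo f_i = f_i \compo \pi, \qquad \D(a \wedge a') = \D(\pi \compo (a \wedge a')).\]
The first equation shows that $\pi^*$ commutes with the functions of $Y$, and the second that it is injective on futures. So $\pi^* \colon Y \to Y'$ is a morphism.

\emph{A copy of the double inside $Y'$.} The domains $Y_q$ of the functions $[q, q]^*$ are pairwise disjoint. For $z \in Y_c$, define $\lambda_z \colon K \to Y$ by $\lambda_z(q) = z[c, q]^* \in Y_q$. For every $B$-preserving $g$,
\begin{equation}\label{copy}
\lambda_z(q)g^* = \lambda_z(qg),
\end{equation}
the two sides being undefined together. Thus $\lambda_z$ is an injective morphism, and it takes $Q$ into $Y'$.

By Lemma~\ref{counting} there are $z \neq z'$ with $\lambda_z(b) = \lambda_{z'}(b)$. Applying \eqref{copy} with $g = [b, q]$ shows that $\lambda_z$ and $\lambda_{z'}$ agree at every $q \in B$. Applying it with $g = [q, c]$ shows that they differ at every $q \notin B$. Their restrictions to $Q$ therefore combine into an injective morphism $Q_B \to Y'$ that agrees with $\lambda_z$ on the first copy. With $x' = \lambda_z(x)$ and $y' = \lambda_z(y)$, we obtain
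\begin{equation}\label{grow}
E' \subseteq E_{Y'}(x', y'), \qquad P \subseteq P_{Y'}(x', y') = P_Y(x', y').
\end{equation}
The equality holds because $\pi^*$ and the inclusion of $Y'$ are both morphisms.

\emph{The contradiction.} Since $O^Y = (O^K)^*$, equation \eqref{copy} gives
\[\val(E_Y(x', y')) = \val(E').\]
Now let $g = O(e \compo f_1, \dots, e \compo f_r)$. By additivity, $g$ agrees with $O^Q$ on $Q$, and $g^*$ agrees with $O^{Y'}$ on $Y'$. So \eqref{copy} also gives
\[\val(E_{Y'}(x', y')) = \val(E).\]
These two truth values differ, so by the equality in \eqref{grow} the pair $(x', y')$ is exceptional in one of the finite systems $Y$ and $Y'$. Maximality of $P$ forces $P_{Y'}(x', y') = P$. By \eqref{jump}, the pair is then exceptional in $Y'$. But $E_{Y'}(x', y') \supseteq E' \supsetneq E$, contradicting the maximality of $E$.
\end{proof}

\section{The Size of the Base}

In this section we show that the bound $2^{n^{O(1)}}$ is the best possible for the class of signatures in Theorem~\ref{dichotomy}.

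\begin{proposition}
For every $c$, there is a finite signature satisfying the hypotheses and the equivalent conditions of Theorem~\ref{dichotomy} that has representable algebras of arbitrarily large finite size $n$ with no representation on fewer than $2^{n^c}$ points.
\end{proposition}

\begin{proof}
Fix an integer $d > \max(c, 2)$. Barred letters will denote $d$-tuples, and $x\bar a$ means $(xa_1, \dots, xa_d)$, with all entries required to be defined. Call $y$ \emph{$h$-marked} if $yhh = y \neq yh$. Define two operations as follows.
\begin{itemize}
\item $S(\bar a, \bar b, r, h)$ is the identity on those $x$ for which $xr$ is $h$-marked, $x\bar a$ has distinct entries, and some $z\bar b$ is a rearrangement of $x\bar a$.
\item $C(\bar a, \bar a', \bar b, r, h)$ is the identity on those $h$-marked $y$ for which there are $x, z, z'$ with $xr = y$, $x\bar a = z\bar b$ and $x\bar a' = z'\bar b$.
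\end{itemize}
Both are existential, additive and internal. Their inequalities only compare points of a single future, so their defining conditions are preserved by morphisms, and both are stable. We use the signature $\{\compo, \wedge, \D, \R, 0, S, C\}$.

\emph{The algebra.} Let $m > d$. An \emph{orientation} is a set of $d$-tuples consisting of exactly one enumeration of each $d$-element subset of $\{1, \dots, m\}$. The base $X$ is the disjoint union of five sorts.
\begin{itemize}
\item $X_1$ consists of the \emph{cells} $(o, i)$, where $o$ is an orientation and $1 \leq i \leq m$.
\item $X_2$ consists of the tuples $((o, i_1), \dots, (o, i_d))$ with $(i_1, \dots, i_d) \in o$, and of all $d$-tuples of cells with pairwise different orientations. Its projections to $X_1$ are $q_1, \dots, q_d$.
\item $X_3$ consists of the pairs $(o, \pi)$, where $\pi$ is a permutation of $\{1, \dots, m\}$. The function $p_i \colon X_3 \to X_1$ sends $(o, \pi)$ to $(o, \pi(i))$.
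\item $X_4$ is another copy of $X_3$, with bijections $s_0, \dots, s_m$ onto $X_3$. Here $s_0$ leaves $(o, \pi)$ unchanged, $s_l$ exchanges $\pi(l)$ and $\pi(l+1)$ for $0 < l < m$, and $s_m$ reverses the tuple of $o$ that enumerates $\{\pi(1), \dots, \pi(d)\}$.
\item $X_5 = \{1, -1\}$, with negation $h \colon X_5 \to X_5$. The function $r \colon X_4 \to X_5$ sends $(o, \pi)$ to $\sgn \pi$.
\end{itemize}
Let $\algebra{A}$ consist of these functions, the composites $s_0 \compo p_i$, $s_m \compo p_i$ and $r \compo h$, the identities on the five sorts, and $\emptyset$. It has $n = 4m + d + 10$ elements. It is closed under composition, distinct elements are disjoint, and each nonempty element maps a whole sort onto a whole sort. So it is also closed under $\wedge$, $\D$ and $\R$.

With arguments from $\algebra{A}$, only points of $X_5$ can be marked. Renaming $1, \dots, m$ by a permutation, and multiplying $X_5$ by its sign, commutes with every element of $\algebra{A}$. So each value of $C$ is empty or the identity on $X_5$.

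A nonempty value of $S$ has its domain inside $X_4$ or inside $X_5$. A permutation of a $d$-element set $I$ acts on orientations by permuting the entries of the tuple enumerating $I$ and leaving the other tuples alone. Let it act on $X \setminus X_2$ through the coordinate $o$ only. Together with the renamings, these maps generate a group that is transitive on each of $X_4$ and $X_5$ and commutes with all elements of $\algebra{A}$ on $X \setminus X_2$. The value of $S$ is invariant under this group. This is immediate unless the entries of $\bar b$ have domain $X_2$. In that case the value is empty unless $\bar b$ is a rearrangement of $\bar q$. The condition on $x\bar a$ then says that its entries are distinct cells with a common orientation, because at most two orientations occur in $\fut{x}$ and $d \geq 3$. This condition too is invariant. Hence $\algebra{A}$ is closed under $S$.

\emph{The lower bound.} Take any representation, with sorts $Y_1, \dots, Y_5$, and keep the same names for the functions. For a tuple $\bar\imath$ of distinct indices, put $p_{\bar\imath} = (p_{i_1}, \dots, p_{i_d})$. For $y \in Y_3$, let
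\[\omega(y) = \{\bar\imath \mid yp_{\bar\imath} = z\bar q \text{ for some } z\}.\]
In the original representation, $\omega(o, \pi)$ is $o$ renamed by $\pi^{-1}$.

The equations $S(s_0 \compo p_{\bar\imath}, \bar q, r, h) = \D(s_0)$, and the fact that $s_0$ maps onto $Y_3$, show that each $\omega(y)$ contains an enumeration of every $d$-element set. Also, $xr$ is $h$-marked for every $x \in Y_4$. So the equation
\[C(s_0 \compo p_{\bar\imath},\, s_l \compo p_{\bar\jmath},\, \bar q, r, h) = 0\]
holds precisely when no $x \in Y_4$ has both $\bar\imath \in \omega(xs_0)$ and $\bar\jmath \in \omega(xs_l)$. Any such combination that is absent from the original representation is therefore absent from ours.

Taking $l = 0$, we see that each $\omega(y)$ is an orientation. For $0 < l < m$, we see that $\omega(xs_l)$ is $\omega(xs_0)$ with the indices $l$ and $l + 1$ exchanged. Similarly, $\omega(xs_m)$ is $\omega(xs_0)$ with the enumeration of $\{1, \dots, d\}$ reversed. The nonempty set $\{\omega(y) \mid y \in Y_3\}$ is thus closed under all renamings, and hence under reversing any one tuple. So $\abs{Y_3} \geq 2^{\binom{m}{d}}$, which exceeds $2^{n^c}$ for large $m$.
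\end{proof}

\section{Limits of the Criterion}

It is natural to hope that Theorem~\ref{dichotomy} extends to all first-order operations. In this section we show that it does not, and then examine the other hypotheses.

\begin{proposition}
It is undecidable, given a $\forall^*\exists^*$ formula defining an additive internal operation $O$, whether $\{\compo, \wedge, \D, \R, O\}$ has the finite representation property.
\end{proposition}

\begin{proof}
Consider universal sentences $\psi$ with equality and two unary function symbols. By results of Trakhtenbrot and Gurevich, no algorithm separates those with a finite model from those with no model; see \cite[Chapters 2 and 4]{BGG}.

Let $O_\psi(f, g, p, a)$ be the restriction of $\U(a)$ to the points $y$ with the following property: the set $Z$ of $p$-preimages of $y$ is nonempty, $f$ and $g$ restrict to total functions $Z \to Z$, and $(Z, f, g) \models \psi$. This operation is additive and internal, and we can compute a $\forall^*\exists^*$ definition of it from $\psi$.

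If $\psi$ has no model, then $O_\psi$ is always empty and Theorem~\ref{main} applies. Suppose $\psi$ has a finite model $(Z, f, g)$. Take new points $b$ and $c$, put $K = Z \cup \{b, c\}$ and $B = Z \cup \{b\}$, and let $p$ map $Z$ to $b$. Then $O_\psi(f, g, p, [c, b]) = \R([c, b])$. In the algebra of Lemma~\ref{counting}, the corresponding equation forces $\widehat{[c, b]}$ to be injective in every representation. So that algebra has no representation on a finite base.
\end{proof}

The next example is an additive first-order operation that is stable, on infinite systems as well as finite ones, and yet destroys the finite representation property.

\begin{example}
In a directed graph with edge relation $<$, let $\Gamma(v)$ consist of $v$ and the vertices joined to it in either direction. Call $v$ and $v'$ \emph{twins} if $\Gamma(v) = \Gamma(v')$. Call $v$ \emph{good} if each $z \in \Gamma(v)$ has $z < v'$ for some twin $v'$ of $v$. Call the graph \emph{unbounded} if it has a good vertex and no closed directed walk of length $1$, $2$ or $3$. In an unbounded graph, the twins of a good vertex are linearly ordered with no greatest element. So unbounded graphs are infinite. The graph $(\mathbb Q, <)$ is unbounded.

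Let $G'$ consist of two copies of a graph $G$ glued along a set $B$ of vertices. We claim that $G'$ is unbounded if and only if $G$ is. The homomorphisms in both directions take care of closed walks, so assume there are no short ones. The twins of a good vertex of $G'$ are pairwise joined, so they lie in one copy of $G$, and the vertex is good in that copy.

Conversely, let $L$ be the set of twins of a good vertex $v$ of $G$. One of $L \cap B$ and $L \setminus B$ is cofinal in $L$; call it $L'$. If $z < v' < v''$ with $v', v'' \in L$, then $z \in \Gamma(v'')$, and the absence of short closed walks gives $z < v''$. So every $z \in \Gamma(v)$ is below a member of $L'$. In $G'$ the members of $L'$ are still twins. Their neighbourhood is the first copy of $\Gamma(v)$ if $L'$ misses $B$, and both copies if $L' \subseteq B$. In either case they are good, which proves the claim.

Given partial functions $s, t, p$ and a point $y$, form the graph on the $p$-preimages of $y$ whose edges are the pairs of the form $(zs, zt)$. Let $O(s, t, p)$ be the identity on those $y$ whose graph is unbounded. This is additive and first-order. Doubling a system either leaves the graph of $y$ unchanged or glues two copies of it, so $O$ is stable.

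Now take the base $\{y\} \cup \mathbb Q \cup \{(u, v) \in \mathbb Q^2 \mid u < v\}$. Let $s$ and $t$ be the projections, and let $p$ map $\mathbb Q$ to $y$. Consider the partial functions that are invariant under the order automorphisms of $\mathbb Q$ and send points into their futures. There are three orbits and futures are finite, so these form a finite $\{\compo, \wedge, \D, \R, O\}$-algebra. In it, $a = O(s, t, p)$ differs from $\emptyset \compo a$. On a finite base, both would be represented by the empty function.
\end{example}

Neither `internal' nor `additive' can be deleted from Theorem~\ref{dichotomy}. Opposite is additive, alternation-free and unstable, yet is covered by Theorem~\ref{main}. The constant that is $1'$ on bases with at least two points, and $0$ otherwise, is internal, alternation-free and unstable. Adding it to $\{\compo, \wedge, \D, \R\}$ preserves the finite representation property: when it equals $1'$, apply Theorem~\ref{main} with $1'$ in its place and take two disjoint copies of the resulting base.

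Finally, composition cannot be deleted from Theorem~\ref{main}. The predecessor function $f$ on the natural numbers generates a four-element $\{\wedge, \D, \R\}$-algebra in which $\D(f) \wedge \R(f) = \D(f) \neq \R(f)$. No partial function on a finite set has its domain properly contained in its range.

\end{document}
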